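\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\title{A short proof of the edge bound for\\ 1-planar unit distance graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Draw a graph on $n$ vertices with unit segments as edges, so that no edge crosses more than one other edge. Geh\'er and T\'oth proved that the number of edges is at most $3n-\sqrt[4]{n}/15$, and Geh\'er, P\'alv\"olgyi, Simon and T\'oth improved this to $3n-\sqrt{n}/100$. We give a short proof of the stronger bound $3n-\sqrt{3n}$. At each crossing we erase the longest of the four halfedges. After this every triangular face is equilateral, and Euler's formula and the isoperimetric inequality finish the proof. We also show that $3n-\sqrt{11n}-O(1)$ edges are possible.
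\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A \emph{matchstick graph} is a graph with a crossing-free drawing in which every edge is a segment of length one. Harborth \cite{H74} showed that for every $n$, a suitable set of $n$ points of the triangular lattice spans a matchstick graph with $\lfloor 3n-\sqrt{12n-3}\rfloor$ edges. Lavoll\'ee and Swanepoel \cite{LS24} proved his conjecture that no matchstick graph on $n$ vertices has more.

Geh\'er and T\'oth \cite{GT} asked what changes if a few crossings are permitted. A \emph{$k$-planar unit distance graph} has a drawing with unit segments in which every edge crosses at most $k$ others. As usual, the vertices are distinct points and no edge passes through a vertex. Write $u_k(n)$ for the largest number of edges of such a graph on $n$ vertices. A general $1$-planar graph can have $4n-8$ edges \cite{PT97}, but the main theorem of \cite{GT} states that
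$$\lfloor 3n-\sqrt{12n-3}\rfloor\le u_1(n)\le 3n-\sqrt[4]{n}/15 .$$
Its proof selects an extremal plane subgraph, estimates the missing edges face by face, and then analyzes chains of rhombi. Recently, Geh\'er, P\'alv\"olgyi, Simon and T\'oth \cite{GPST} obtained $u_1(n)\le 3n-\sqrt n/100$. Their argument avoids the chains. It still relies on the face-by-face estimates of \cite{GT}, and it also invokes the Density Formula \cite{KKKRSU} and the theorem of Lavoll\'ee and Swanepoel, with separate cases for few and for many crossings.

We prove a bound that implies both of these for every $n$.

\begin{theorem}\label{main}
For every $n\ge 1$, we have
$$\lfloor 3n-\sqrt{12n-3}\rfloor\le u_1(n)\le 3n-\sqrt{3n}.$$
\end{theorem}

The proof of the upper bound has no cases and uses none of the results above. It needs only Euler's formula and the isoperimetric inequality \cite{O78}: if a finite union of polygons has area $A$ and perimeter $\ell$, then $4\pi A\le \ell^2$.

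These two tools were combined earlier for penny graphs by Eppstein \cite{E17} and for matchstick graphs by Lavoll\'ee and Swanepoel \cite{LS22}, and the same combination appears in \cite{GT,GPST}. It works well for matchstick graphs because their triangular faces are equilateral. Our new step is to restore this property by erasing part of one edge at each crossing. The closest earlier observation is \cite[Claims 1 and 2]{GPST}: at most two triangular cells meet at a crossing, and two such cells together form an equilateral triangle.

As for lower bounds, \v{C}ervenkov\'a and Kratochv\'il \cite{CK25} showed that $u_1(n)-u_0(n)=\Omega(\sqrt[4]{n})$. Geh\'er and T\'oth \cite[Problem 1(ii)]{GT} asked whether the difference is $\Omega(\sqrt n)$. The following result, which is not needed for Theorem~\ref{main}, shows that it is.

\begin{theorem}\label{lower}
We have $u_1(n)\ge 3n-\sqrt{11n}-O(1)$.
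\end{theorem}

\smallskip

\noindent{\bf Paper outline.}
Section~\ref{sec2} contains the proof of Theorem~\ref{main}, and Section~\ref{sec3} the construction for Theorem~\ref{lower}. Section~\ref{sec4} describes the remaining gap.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{1-planar unit distance graphs}\label{sec2}

\begin{proof}[\bf Proof of Theorem~\ref{main}.]
Harborth's lattice graphs \cite{H74} give the lower bound. For the upper bound, fix a $1$-planar unit distance drawing of a graph $G$, not necessarily connected, with $n$ vertices, $e$ edges and $x$ crossings. Put $D=3n-e$. We have to show that $D\ge\sqrt{3n}$.

A crossing point cuts its two edges into four \emph{halfedges}, each joining it to a vertex of $G$. The halfedges form a simple bipartite plane graph with $n+x$ vertices and $4x$ edges. Hence $4x\le 2(n+x)$, and we get the known bound (see \cite{CH13})
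\begin{equation}\label{eq:x}
x\le n.
\end{equation}

At every crossing, erase a longest one of the four halfedges, keeping its endpoints. The crossing becomes a letter T, made of a whole edge, the \emph{bar}, and a halfedge, the \emph{stem}; see Figure~\ref{fig:T}. Since both edges had length one, the stem is a shortest one of the four halfedges. With the crossing points as additional vertices, what remains is a plane graph $H$ with $n+x$ vertices and $(e-2x)+3x=e+x$ edges. By Euler's formula, $H$ has at least $e-n+1$ bounded faces.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.4]
\draw[thick] (-0.55,0)--(0.45,0);
\draw[thick] (0,0)--(0.175,0.303);
\draw[dashed] (0,0)--(-0.325,-0.563);
\draw[dotted] (-0.55,0)--(0.175,0.303);
\fill (-0.55,0) circle (0.015) node[left] {$a$};
\fill (0.45,0) circle (0.015) node[right] {$c$};
\fill (0.175,0.303) circle (0.015) node[above] {$d$};
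\fill (-0.325,-0.563) circle (0.015) node[left] {$b$};
\node[below right] at (0,0) {$z$};
\begin{scope}[shift={(1.6,0)}]
\draw[thick] (-0.55,0)--(0.45,0);
\draw[thick] (0,0)--(0.175,0.303);
\fill (-0.55,0) circle (0.015);
\fill (0.45,0) circle (0.015);
\fill (0.175,0.303) circle (0.015);
\draw[gray] (-0.53,-0.045)--(0.43,-0.045);
\draw[gray] (-0.53,0.045)--(-0.05,0.045);
\draw[gray] (-0.013,0.067)--(0.13,0.315);
\draw[gray] (0.091,0.067)--(0.208,0.27);
\draw[gray] (0.11,0.045)--(0.43,0.045);
\end{scope}
\end{tikzpicture}
\caption{Erasing $zb$ leaves the bar $ac$ and the stem $zd$ (left). A T contributes one long side and four short sides (right).}
\label{fig:T}
\end{figure}

Walk around each boundary component of each face of $H$. Cut the walk at every vertex it visits, except where it runs straight through a crossing point along the bar. The pieces are the \emph{sides} of the face. A side is either a whole edge of $G$ or a halfedge, and we call it \emph{long} or \emph{short} accordingly. Each of the $e-2x$ uncrossed edges contributes two long sides. Each T contributes one long side, the bar, and four short sides: the two halves of the bar, and the stem twice. So there are $2e-3x$ long sides, and $2e+x$ sides in all.

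Sides are segments, so a bounded face has at least three of them. If it has exactly three, then they form a triangle, and we call the face \emph{triangular}.

\begin{claim}\label{claim}
Every triangular face has three long sides. In particular, its area is $\sqrt3/4$.
\end{claim}

\begin{proof}
Suppose that a triangular face has a short side. Then one of its corners is a crossing point $z$, and its two sides at $z$ are the stem $zd$ and a half $za$ of the bar $ac$. The third side $ad$ joins two vertices of $G$, so it is long. But the stem is a shortest halfedge at $z$, so
$$|ad|<|az|+|zd|\le |az|+|zc|=1,$$
a contradiction.
\end{proof}

Let $t$ be the number of triangular faces, and let $m$ be the number of sides of the unbounded face. The remaining faces have at least four sides each, so $2e+x\ge 4(e-n+1)-t+m$. Substituting $e=3n-D$, we obtain
\begin{equation}\label{eq:euler}
t+x\ge 2n-2D+4+m .
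\end{equation}

We compare this with two upper bounds on $t+x$. First, by Claim~\ref{claim}, the triangular faces use $3t$ of the $2e-3x$ long sides. Thus $t+x\le 2e/3=2n-2D/3$, and \eqref{eq:euler} gives
\begin{equation}\label{eq:outer}
0\le m\le \tfrac43(D-3).
\end{equation}

Second, the closure of the union of the bounded faces has area at least $\sqrt3\,t/4$, by Claim~\ref{claim}. Its boundary is covered by the sides of the unbounded face, so its perimeter is at most $m$. The isoperimetric inequality gives $\pi\sqrt3\,t\le m^2$. Since $\pi\sqrt3>16/3$, it follows from \eqref{eq:outer} that $t\le (D-3)^2/3$. Together with \eqref{eq:x} and \eqref{eq:euler}, this yields
$$2n-2D+4\le t+x\le \frac{(D-3)^2}{3}+n,$$
which simplifies to $D^2\ge 3n+3$. As $D$ is positive by \eqref{eq:outer}, we have $D>\sqrt{3n}$.
\end{proof}

\begin{remark}\label{rem}
The same count gives a better constant. Let the unbounded face have $p$ long and $q$ short sides. Short sides come in consecutive pairs, a stem and half of a bar, of total length at most one. So the perimeter above is at most $p+q/2$. Using $3t+p\le 2e-3x$ in the derivation of \eqref{eq:outer}, we get $p+3q/4\le D-3$. Hence $t\le (D-3)^2/(\pi\sqrt3)$, and \eqref{eq:x} and \eqref{eq:euler} give $n\le (D-3)^2/(\pi\sqrt3)+2D-4$. Therefore
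$$u_1(n)\le 3n-\sqrt{\pi\sqrt3\,n}+O(1).$$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A construction with more edges}\label{sec3}

The first $1$-planar unit distance graphs with more than $u_0(n)$ edges are due to \v{C}ervenkov\'a and Kratochv\'il \cite{CK25}. What we add is the estimate; we do not claim that the drawing below is of a new kind.

\begin{proof}[\bf Proof of Theorem~\ref{lower}.]
Let $s\ge1$ be an integer. The points $(i,0)$ and $(i+1/2,\sqrt3/2)$, for $0\le i<3s$, span a strip of unit triangles with $6s$ vertices and $12s-3$ edges. Take its translates by $(0,j)$ for $0\le j<s$, and join the corresponding vertices of consecutive strips by vertical unit segments. This graph has $6s^2$ vertices and $s(12s-3)+6s(s-1)=18s^2-9s$ edges.

The vertices lie in $2s$ horizontal rows, whose first coordinates are alternately integers and halves of odd integers. A vertical edge skips exactly one row, so it passes through no vertex and crosses at most one horizontal edge, at the midpoint of that edge. It crosses no slanted edge, because no interior point of a slanted edge has its first coordinate in $\frac12\mathbb Z$. Vertical edges do not overlap, so each horizontal edge is also crossed at most once. The drawing is therefore $1$-planar.

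Now continue the triangular lattice above the top row by $s$ further rows, of $3s-1,\,3s-2,\dots,2s$ points, and do the same below the bottom row; see Figure~\ref{fig:constr}. A new row of $w$ points adds $3w-1$ edges and no crossing. The $2s$ new rows contain $5s^2-s$ points. We end up with $N=11s^2-s$ vertices and $3N-11s$ edges.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \y in {0,1}{
  \draw (0,\y)--(5,\y);
  \draw (0.5,\y+0.866)--(5.5,\y+0.866);
  \foreach \x in {1,...,5}{\draw (\x,\y)--(\x-0.5,\y+0.866);}
  \foreach \x in {0,...,5}{
    \draw (\x,\y)--(\x+0.5,\y+0.866);
    \fill (\x,\y) circle (0.045);
    \fill (\x+0.5,\y+0.866) circle (0.045);
  }
}
\foreach \x in {0,...,5}{
  \draw[thick] (\x,0)--(\x,1);
  \draw[thick] (\x+0.5,0.866)--(\x+0.5,1.866);
}
\foreach \q/\w in {1/4,2/3}{
  \draw (0.5*\q,-0.866*\q)--++(\w,0);
  \draw (0.5+0.5*\q,1.866+0.866*\q)--++(\w,0);
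  \foreach \x in {0,...,\w}{
    \draw (\x+0.5*\q-0.5,0.866-0.866*\q)--++(0.5,-0.866)--++(0.5,0.866);
    \draw (\x+0.5*\q,1+0.866*\q)--++(0.5,0.866)--++(0.5,-0.866);
    \fill (\x+0.5*\q,-0.866*\q) circle (0.045);
    \fill (\x+0.5*\q+0.5,1.866+0.866*\q) circle (0.045);
  }
}
\end{tikzpicture}
\caption{The case $s=2$, with $42$ vertices and $104$ edges. For comparison, $u_0(42)=103$.}
\label{fig:constr}
\end{figure}

Given a large $n$, choose the least $s$ with $N\ge n$. Then $s=\sqrt{n/11}+O(1)$ and $N-n=O(s)$. Delete $N-n$ vertices of the new rows, starting with the outermost rows and going from left to right in each. Every vertex has degree at most three when it is deleted, so at least $3n-11s=3n-\sqrt{11n}-O(1)$ edges remain.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open questions}\label{sec4}

By Remark~\ref{rem} and Theorem~\ref{lower},
$$2.33<\sqrt{\pi\sqrt3}\le\liminf_{n\to\infty}\frac{3n-u_1(n)}{\sqrt n}\le\limsup_{n\to\infty}\frac{3n-u_1(n)}{\sqrt n}\le\sqrt{11}<3.32 .$$

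\begin{problem}
Does $(3n-u_1(n))/\sqrt n$ converge? If so, is the limit $\sqrt{11}$?
\end{problem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
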